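\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\bR{\mathbf{R}}
\def\bE{\mathbf{E}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\Prob{\mathrm{Prob}}
\def\Aff{\mathrm{Aff}}
\def\Risk{\mathrm{Risk}}
\def\maj{\mathrm{maj}}
\def\opt{\mathrm{opt}}
\def\qed{\hfill$\Box$}

\title{Optimality of Tests Based on Euclidean Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider deciding between two convex sets from repeated observations in sub-spherical, possibly heavy-tailed, noise. Guigues, Juditsky and Nemirovski proved, under additional assumptions, that a majority test based on Euclidean separation is optimal in sample size within a factor depending on the noise family. We remove these assumptions and show that, with a suitable potential, the factor can be replaced by one which depends only on the target risk and tends to $1$ as this risk tends to $0$. For the majority test and unimodal majorants we find the sharp asymptotic factor, $\pi^2$. When the noise is only conditionally sub-spherical, we show that Euclidean separation is exactly minimax for every sample size. For Student majorants the optimal potential is found in closed form.
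\end{abstract}

\section{Introduction}
This paper grew out of the following result of Guigues, Juditsky and Nemirovski \cite[Proposition 2.5]{GuJN}.
\begin{quotation}
\noindent Let $X_1,X_2\subset\bR^n$ be closed convex sets at distance $2\delta>0$, one of them bounded. We observe $\omega_k=x+\xi_k$, $k\le K$, and must decide whether $x\in X_1$ or $x\in X_2$. The noises are i.i.d.\ and symmetric, and the tails of their one-dimensional projections are majorated by those of an even density $\gamma$. Suppose that for some positive $\alpha,\beta,\bar d$ with $\beta\bar d\le1/2$:

1) $\delta\le\bar d$, and $\int_0^t\gamma(s)ds\ge\beta t$ for $0\le t\le\bar d$;

2) some admissible noise density $q$ satisfies $\int\sqrt{q(\xi-e)q(\xi+e)}\,d\xi\ge\exp\{-\alpha\|e\|_2^2\}$ whenever $\|e\|_2\le\bar d$.

\noindent Take the hyperplane bisecting a shortest segment between $X_1$ and $X_2$, and choose the side holding the majority of the observations. For $\epsilon<1/5$, this test has risk at most $\epsilon$ once $K\ge\ln(1/\epsilon)/(2\beta^2\delta^2)$, while every test with risk at most $\epsilon$ needs $K\ge\ln(1/(4\epsilon))/(2\alpha\delta^2)$.
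\end{quotation}
The two bounds differ by a factor of order $\alpha/\beta^2$. The same paper introduces potential-based tests and extends the above guarantee to them. Exact optimality is established there only for $K=1$ and monotone families; see also \cite[Chapter 2]{JN}.

For \emph{convex} families of distributions, the best error exponent is known to be that of a closest pair. This goes back to Le Cam \cite{LeCam} and Birg\'e \cite{Birge}; see \cite{GoJN} for a computational version, \cite{BHLP} for adaptive adversaries, and \cite{VSE} for recent finite-sample bounds. These results do not settle our problem. The family of laws of $x+\xi$, $x\in X_1$, is in general not convex, since a mixture of symmetric laws with different centres need not be symmetric. Passing to convex hulls gives a test, but no matching lower bound. Freezing $x$ at the two closest points gives a lower bound, but the resulting likelihood ratio controls the other signals only if it can be taken monotone. Exact finite-sample results, for their part, usually rest on least favourable pairs \cite{Huber65,HS}, which need not exist even for convex families \cite{Gul}.

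The work closest to ours is that of van Parys and Zwart \cite{vPZ}. For univariate classes defined by the mean and one moment constraint, they show that a monotone $M$-estimator attains the two-point Hellinger exponent. Sub-spherical families are of a different kind: they are defined by symmetry and a continuum of tail constraints, and their members need not have a mean.

Our main observation is that for these families \emph{every} continuous scalar statistic can be made monotone without worsening its worst-case behaviour under either hypothesis. In Sections \ref{sec:pot} and \ref{sec:opt} we deduce that the minimax risk is governed by a single number $\rho=\rho(\delta|\gamma)$: for even $K$ it lies between
\[
\frac{\rho^K}{7+2K\ln(1/\rho)}\qquad\text{and}\qquad\rho^K,
\]
and the upper bound is achieved by a potential-based test. Conditions 1) and 2) are not needed, and the factor $\alpha/\beta^2$ becomes $1+O(\ln\ln(1/\epsilon)/\ln(1/\epsilon))$, uniformly in $\gamma$, $n$, $X_1$, $X_2$, up to rounding and one extra observation. Section \ref{sec:maj} gives the sharp constant for the majority test. In Section \ref{sec:exact} we find the exact minimax risks for conditionally sub-spherical noise, and Section \ref{sec:student} illustrates the results on Student majorants. Proofs are collected in the appendix.

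\section{Basic theory}
\subsection{Situation and goal}
\paragraph{Noise.} Fix an even probability density $\gamma$ on $\bR$, positive near the origin, and put
\[
P_\gamma(t)=\int_t^\infty\gamma(s)ds\quad(t\in\bR),\qquad F(t)=1-2P_\gamma(t)\quad(t\ge0).
\]
As in \cite{GuJN}, the \emph{sub-spherical family} $\cP_\gamma$ consists of the even densities $p$ on $\bR^n$ such that $\Prob_{\xi\sim p}\{e^T\xi\ge t\}\le P_\gamma(t)$ for all unit vectors $e$ and all $t\ge0$.

\paragraph{Observations.} Let $X_1,X_2\subset\bR^n$ be disjoint nonempty closed convex sets, one of them bounded. We observe $\omega_k=x_k+\xi_k$, $k\le K$. Hypothesis $H_\chi$, $\chi=1,2$, says that all $x_k$ belong to $X_\chi$. We consider three problems, each at least as hard as the previous one.
\begin{itemize}
\item \emph{Stationary}, $(\cS_K)$: $x_k\equiv x$, and the $\xi_k$ are i.i.d.\ with a density from $\cP_\gamma$.
\item \emph{Semi-stationary}, $(\overline\cS_K)$: the $x_k$ are deterministic, and the $\xi_k$ are independent with densities $p_k\in\cP_\gamma$.
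\item \emph{Conditional}, $(\cC_K)$: the $x_k$ may be random, and the law of $\xi_k$ given $x_1,\dots,x_k,\xi_1,\dots,\xi_{k-1}$ belongs to $\cP_\gamma$.
\end{itemize}
The third model appears in a footnote in \cite[Section 2.1]{GuJN}.

\paragraph{A test} is a Borel function $T:\bR^{nK}\to[0,1]$, interpreted as the probability of accepting $H_2$. Its $\chi$-th \emph{partial risk} is the worst-case probability of rejecting $H_\chi$ when $H_\chi$ is true. Its \emph{risk} is the larger of the two partial risks. We write $\Risk^*(\cdot)$ for the infimum of the risk over all tests.

\paragraph{Euclidean separation.} Let $x_*^1\in X_1$, $x_*^2\in X_2$ be a closest pair of points. Write $x_*^1=\bar x+\delta h$ and $x_*^2=\bar x-\delta h$ with $\|h\|_2=1$, $\delta>0$, and set $r(\omega)=h^T(\omega-\bar x)$. Then
\begin{equation}\label{sep}
r(x)\ge\delta\ \text{ on }X_1,\qquad r(x)\le-\delta\ \text{ on }X_2 .
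\end{equation}
Put $\varepsilon_\star=P_\gamma(\delta)<1/2$. If $\varepsilon_\star=0$, the sign of $r(\omega_1)$ solves the problem without error, so from now on $\varepsilon_\star>0$.

\paragraph{Our goal} is to determine how much is lost by using only the scalars $r(\omega_k)$.

\subsection{The optimal potential}\label{sec:pot}
\begin{definition}
Let $\cM$ be the set of symmetric probability measures $\mu$ on $\bR$, atoms allowed, with $\mu\{|s|\le t\}\ge F(t)$ for all $t\ge0$. For $s\sim\mu$, denote by $\mu_\pm$ the law of $\pm\delta+s$. We set
\[
\Aff(\mu)=\int\sqrt{d\mu_+\,d\mu_-},\qquad \rho=\rho(\delta|\gamma)=\sup_{\mu\in\cM}\Aff(\mu),
\]
and, for Borel $w:\bR\to[0,\infty]$,
\[
\cE_\pm(w)=\sup_{\mu\in\cM}\int w\,d\mu_\pm .
\]
A \emph{potential} is an odd nondecreasing function $\eta:\bR\to[-\infty,\infty]$.
\end{definition}
Thus $\cM$ consists of the symmetric laws which are more peaked than $\gamma$ in the sense of Birnbaum \cite{Birnbaum}. Potentials are as in \cite{GuJN}, except that infinite values are allowed.

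If $\xi\sim p\in\cP_\gamma$, the law of $h^T\xi$ belongs to $\cM$. By (\ref{sep}), therefore,
\begin{equation}\label{mono}
\begin{array}{ll}
\bE\, w(r(x+\xi))\le\cE_+(w)&\text{if $x\in X_1$ and $w$ is nonincreasing},\\[2pt]
\bE\, w(r(x+\xi))\le\cE_-(w)&\text{if $x\in X_2$ and $w$ is nondecreasing}.
\end{array}
\end{equation}
The next lemma shows that the monotonicity required here costs nothing.

\begin{lemma}\label{lem:re}
Let $\phi$ be a continuous function from $\bR$ to an interval $I$. Put $\phi^\uparrow(r)=\max_{[-\delta,r]}\phi$ for $r\ge-\delta$, $\phi^\downarrow(r)=\min_{[r,\delta]}\phi$ for $r\le\delta$, and
\[
\tilde\phi(r)=\begin{cases}\phi^\downarrow(r),&r<-\delta,\\ \frac12[\phi^\downarrow(r)+\phi^\uparrow(r)],&|r|\le\delta,\\ \phi^\uparrow(r),&r>\delta.\end{cases}
\]
Then $\tilde\phi:\bR\to I$ is nondecreasing, and is odd if $\phi$ is odd. For every nonincreasing $f:I\to\bR_+$ and every nondecreasing $g:I\to\bR_+$,
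\[
\cE_+(f\circ\tilde\phi)\le\cE_+(f\circ\phi),\qquad\cE_-(g\circ\tilde\phi)\le\cE_-(g\circ\phi).
\]
\end{lemma}
The proof is in Section \ref{pf:re}. A running supremum is also used in \cite{vPZ}, to fit a monotone function between two explicit envelopes. Here there are no such envelopes, and the argument relies on the invariance of $\cM$ under odd maps which move points towards the origin.

\begin{proposition}\label{prop:dual}
The supremum defining $\rho$ is attained at some $\mu_*\in\cM$, and
\begin{equation}\label{dual}
\rho=\min\left\{\cE_+(e^{-\eta}):\ \eta\text{ is a potential}\right\}.
\end{equation}
Moreover, $\varepsilon_\star\le\rho\le\rho_\maj:=2\sqrt{\varepsilon_\star(1-\varepsilon_\star)}<1$.
\end{proposition}
The proof is in Section \ref{pf:dual}. Problem (\ref{dual}) is a convex problem in one function of one variable, and it involves $n$, $X_1$, $X_2$ only through $\delta$. We denote a minimizer by $\eta_*$. It is finite everywhere when $\gamma$ has unbounded support, since otherwise $\int e^{-\eta_*(\delta+s)}\gamma(s)ds$ would be infinite.

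\subsection{Optimality of the potential-based test}\label{sec:opt}
Let $T^*_K$ be the test which accepts $H_1$ if $\sum_{k\le K}\eta_*(r(\omega_k))\ge0$, and accepts $H_2$ otherwise. (Under either hypothesis, the sum contains infinite terms of both signs with probability zero.) Here is our main result.

\begin{proposition}\label{prop:main}
For all $\gamma$, $n$, $X_1$, $X_2$ as above and every $K$, the risk of $T^*_K$ in $(\cC_K)$, and hence in $(\overline\cS_K)$ and $(\cS_K)$, is at most $\rho^K$. On the other hand,
\begin{equation}\label{lower}
\Risk^*(\cS_K)\ge\tfrac14\rho^{2K}\ \text{ for all }K,\qquad
\Risk^*(\cS_K)\ge\frac{\rho^K}{7+2K\ln(1/\rho)}\ \text{ for even }K.
\end{equation}
In particular, the minimax error exponent equals $\ln(1/\rho)$ in all three problems, and $T^*_K$ attains it.
\end{proposition}
The proof is in Section \ref{pf:main}.

\begin{corollary}\label{cor}
Let $\epsilon\in(0,1/4)$ and $l=\ln(1/\epsilon)$, and let $K_\opt$ be the least $K$ with $\Risk^*(\cS_K)\le\epsilon$. The test $T^*_K$ has risk at most $\epsilon$ for $K=K^\circ:=\lceil l/\ln(1/\rho)\rceil$, and
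\begin{equation}\label{Kopt}
K_\opt\ge\max\left\{\frac{l-\ln4}{2\ln(1/\rho)},\ \frac{l-\ln(7+2l)}{\ln(1/\rho)}-1\right\}.
\end{equation}
Consequently, for $\epsilon\le0.05$,
\[
K^\circ\le\left\lceil\vartheta(\epsilon)(K_\opt+1)\right\rceil,\qquad\vartheta(\epsilon):=\frac{l}{l-\ln(7+2l)}.
\]
\end{corollary}
Only the second term in (\ref{Kopt}) needs comment. Let $K$ be the even number among $K_\opt$, $K_\opt+1$, and let $\Lambda=K\ln(1/\rho)$. The minimax risk does not increase with $K$, so (\ref{lower}) gives $\Lambda+\ln(7+2\Lambda)\ge l$. Whether or not $\Lambda\ge l$, it follows that $\Lambda\ge l-\ln(7+2l)$.

The factor $\vartheta(\epsilon)$ depends on $\epsilon$ alone and tends to $1$ as $\epsilon\to0$. For instance, $\vartheta(10^{-3})<1.8$ and $\vartheta(10^{-6})<1.35$.

\begin{remark}\rm
Corollary \ref{cor} contains both sample size bounds quoted in the introduction. Indeed, under conditions 1) and 2),
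\[
e^{-\alpha\delta^2}\le\rho\le\rho_\maj\le e^{-2\beta^2\delta^2}.
\]
For the first inequality, take for $\mu$ the law of $h^T\xi$, $\xi\sim q$, and recall that applying a map to two laws cannot decrease their Hellinger affinity. For the last, note that $\rho_\maj^2=1-F(\delta)^2$ and $F(\delta)\ge2\beta\delta$.
\end{remark}

\subsection{The majority test: the sharp constant}\label{sec:maj}
The majority test accepts $H_1$ when $r(\omega_k)\ge0$ for at least $K/2$ indices $k$. Unlike $T_K^*$, it does not use $\gamma$. The price of this simplicity is as follows.

\begin{proposition}\label{prop:maj}
The risk of the majority test in $(\cS_K)$ is at most $\rho_\maj^K$, and its error exponent is exactly $\ln(1/\rho_\maj)$.

{\rm(i)} If $\gamma$ is nonincreasing on $\bR_+$, then for every $\delta>0$
\begin{equation}\label{pi2}
\ln(1/\rho)\le\pi^2\ln(1/\rho_\maj).
\end{equation}
Hence, for $\epsilon\le0.05$, the majority test has risk at most $\epsilon$ with $\lceil\pi^2\vartheta(\epsilon)(K_\opt+1)\rceil$ observations.

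{\rm(ii)} In {\rm(\ref{pi2})}, $\pi^2$ cannot be replaced with a smaller constant. Without the monotonicity of $\gamma$, no constant works.
\end{proposition}
The proof is in Section \ref{pf:maj}. Part (i) covers all monotone families of \cite{GuJN}, in particular all the Gaussian scale mixture families considered there, with no restriction on the distance between the sets.

\section{Exact minimax risks via Euclidean separation}\label{sec:exact}
The bounds of Proposition \ref{prop:main} differ by a factor logarithmic in the risk, and we do not close this gap for $(\cS_K)$ or $(\overline\cS_K)$. For $(\cC_K)$ it can be closed, for every $K$ and for unequal partial risks. Define functions $b_k:[0,1]\to[0,1]$ by $b_0(u)=1-u$ and
\begin{equation}\label{rec}
b_k(u)=\inf\left\{\cE_-(b_{k-1}\circ a):\ a:\bR\to[0,1]\text{ is nonincreasing},\ \cE_+(a)\le u\right\}.
\end{equation}
Here $a(r)$ is the share of the first partial risk left for the remaining observations after the value $r$ has been seen. By induction, each $b_k$ is nonincreasing and convex, so (\ref{rec}) is a convex problem and $b_k$ is continuous on $(0,1)$.

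\begin{proposition}\label{prop:exact}
Let $K\ge1$ and $u\in(0,1)$. In problem $(\cC_K)$, the infimum of the second partial risk over all tests with first partial risk at most $u$ equals $b_K(u)$. The infimum does not change if we allow only tests which are functions of $r(\omega_1),\dots,r(\omega_K)$.
\end{proposition}
The proof is in Section \ref{pf:exact}. Thus the whole trade-off between the two errors depends on $n$, $X_1$, $X_2$ only through the distance between the sets. This is the familiar picture for Gaussian noise \cite{Chernoff,GuJN}, now valid for every sub-spherical family.

\section{Illustration: Student majorants}\label{sec:student}
Let $\gamma(s)\propto(1+s^2/\nu)^{-(\nu+1)/2}$ with $\nu>0$. This is the example used in \cite{GuJN} to illustrate near-optimality, with $\alpha/\beta^2=4\pi^2$ for $\nu\ge1$ and $\delta\le1$. (Factors $17$, and $10$ for $\nu\ge4$, are reported there on the basis of computation.) The likelihood ratio
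\[
L(r)=\gamma(r-\delta)/\gamma(r+\delta)
\]
is not monotone, so $\frac12\ln L$ is not a potential. It suffices to clip it.

\begin{proposition}\label{prop:student}
For all $\nu>0$ and $\delta>0$, the equation $P_\gamma(r-\delta)=L(r)P_\gamma(r+\delta)$ has exactly one positive root $r_0$. The potential
\[
\eta_*(r)=\tfrac12\ln L\big(\max\{-r_0,\min\{r,r_0\}\}\big)
\]
is optimal in {\rm(\ref{dual})}, and
\begin{equation}\label{rhost}
\rho=\int_{-r_0}^{r_0}\sqrt{\gamma(r-\delta)\gamma(r+\delta)}\,dr+2\sqrt{P_\gamma(r_0-\delta)P_\gamma(r_0+\delta)} .
\end{equation}
\end{proposition}
The proof is in Section \ref{pf:student}. Clipped likelihood ratios originate with Huber \cite{Huber65}. A Huber-like score also arises in \cite{FKXS}, as the best monotone score for estimation under a known Cauchy law.

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{lem:re}}\label{pf:re}
\paragraph{1$^o$.} Both $\phi^\uparrow$ and $\phi^\downarrow$ are nondecreasing, and $\phi^\downarrow\le\phi\le\phi^\uparrow$ on $[-\delta,\delta]$. Hence $\tilde\phi$ is nondecreasing, takes values in $I$, and satisfies $\tilde\phi\ge\phi^\downarrow$ on $(-\infty,\delta]$. Replacing $\phi(r)$ with $-\phi(-r)$ replaces $\tilde\phi(r)$ with $-\tilde\phi(-r)$. This proves the claim about oddness. Since the members of $\cM$ are symmetric, it also reduces the inequality for $g$ to the one for $f(y)=g(-y)$.

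\paragraph{2$^o$.} For $t\ge0$, let $\sigma(t)$ be the smallest minimizer of $t'\mapsto\phi(\delta-t')$ on $[0,t]$. The function $\sigma$ is nondecreasing, hence Borel, and $0\le\sigma(t)\le t$. We have
\[
\begin{array}{ll}
\tilde\phi(\delta-t)\ge\phi^\downarrow(\delta-t)=\phi(\delta-\sigma(t)),&t\ge0,\\[2pt]
\tilde\phi(\delta+t)=\phi^\uparrow(\delta+t)\ge\phi(\delta+\sigma(t)),&t>0.
\end{array}
\]
Extend $\sigma$ to an odd function. Then $\tilde\phi(\delta+s)\ge\phi(\delta+\sigma(s))$ for all $s\in\bR$. If $s\sim\mu\in\cM$, the law of $\sigma(s)$ also belongs to $\cM$, because $\sigma$ is odd and $|\sigma(s)|\le|s|$. Therefore
\[
\bE f(\tilde\phi(\delta+s))\le\bE f(\phi(\delta+\sigma(s)))\le\cE_+(f\circ\phi).
\]
It remains to take the supremum over $\mu$. \qed

\subsection{Proof of Proposition \ref{prop:dual}}\label{pf:dual}
Steps 1$^o$ and 2$^o$ are the usual saddle point argument, as in \cite{GoJN}.

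\paragraph{1$^o$.} Let $\Phi$ be the space of odd bounded continuous functions on $\bR$. We claim that
\begin{equation}\label{var}
\Aff(\mu)=\inf_{\phi\in\Phi}\int e^{-\phi}d\mu_+,\qquad\mu\in\cM.
\end{equation}
The measure $m=\mu_++\mu_-$ is symmetric, and the densities $p_\pm=d\mu_\pm/dm$ can be chosen so that $p_++p_-=1$ and $p_-(r)=p_+(-r)$. For every odd Borel $\phi:\bR\to[-\infty,\infty]$,
\begin{equation}\label{amgm}
\int e^{-\phi}d\mu_+=\frac12\int\left(e^{-\phi}p_++e^{\phi}p_-\right)dm\ge\Aff(\mu).
\end{equation}
Let $\phi_M$ be $\frac12\ln(p_+/p_-)$ clipped to $[-M,M]$. For $\phi=\phi_M$ the integrand in the middle of (\ref{amgm}) is at most $1$, and it tends to $2\sqrt{p_+p_-}$ as $M\to\infty$. Each $\phi_M$ is the $L^1(m)$-limit of continuous functions bounded by $M$, and hence of their odd parts. This proves (\ref{var}).

\paragraph{2$^o$.} The set $\cM$ is convex and tight. It is weakly closed because the sets $\{|s|\le t\}$ are closed, so it is weakly compact. By (\ref{var}), $\Aff$ is upper semicontinuous, so $\mu_*$ exists. The integral in (\ref{var}) is affine and weakly continuous in $\mu$, and is convex and continuous in $\phi$ for the uniform norm. As $\cM$ is compact, the minimax theorem \cite{Sion} allows us to exchange the supremum and the infimum:
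\[
\rho=\inf_{\phi\in\Phi}\cE_+(e^{-\phi}).
\]

\paragraph{3$^o$.} Apply Lemma \ref{lem:re}, with $f(y)=e^{-y}$, to a minimizing sequence. We obtain potentials $\eta_j$ with $\limsup_j\cE_+(e^{-\eta_j})\le\rho$. By Helly's selection theorem, a subsequence converges at every point to a potential $\eta_*$. Fatou's lemma gives $\int e^{-\eta_*}d\mu_+\le\rho$ for each $\mu\in\cM$. Conversely, (\ref{amgm}) shows that $\cE_+(e^{-\eta})\ge\rho$ for every potential $\eta$. This proves (\ref{dual}).

\paragraph{4$^o$.} The measure with masses $\varepsilon_\star$ at $\pm\delta$ and the remaining mass at $0$ lies in $\cM$, so $\rho\ge\varepsilon_\star$. Since $F$ is continuous, every $\mu\in\cM$ satisfies $\mu_+\{r\le0\}\le\varepsilon_\star$. The step potential $\eta(r)=\frac12\ln\frac{1-\varepsilon_\star}{\varepsilon_\star}\,\mathrm{sign}(r)$ of \cite{GuJN} therefore has $\cE_+(e^{-\eta})\le\rho_\maj$. \qed

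\subsection{Proof of Proposition \ref{prop:main}}\label{pf:main}
We need two lemmas. The first realizes members of $\cM$, approximately, as admissible noises in $\bR^n$.

\begin{lemma}\label{lem:emb}
For every $\tau\in(0,1)$ there is a random vector $\zeta\in\bR^n$, with an even density and with $\|\zeta\|_2\le\tau$, which has the following property. Every $\mu\in\cM$ is within total variation distance $\tau$ of a symmetric law $\mu'$ such that, for $s\sim\mu'$ independent of $\zeta$, the density of $sh+\zeta$ belongs to $\cP_\gamma$.
\end{lemma}
\noindent\emph{Proof.} As $F$ is uniformly continuous, there is $d\in(0,\tau]$ with $F(t+d)-F(t)\le\tau$ for all $t\ge0$. In particular, $0<F(d)\le\tau$. Let $R$ have distribution function $F(t)/F(d)$ on $[0,d]$, and let $\zeta$ be $R$ times an independent vector uniform in the unit ball. Since $R>0$ almost surely, $\zeta$ has an even density.

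Obtain $\mu'$ by moving the outermost mass $\tau$ of $\mu$, symmetrically, to the origin. Then $\mu'\{0\}\ge\tau$ and $\mu'\{|s|>t\}=(\mu\{|s|>t\}-\tau)_+$ for $t\ge0$. The vector $\xi=sh+\zeta$ has an even density, and $|e^T\xi|\le|s|+R$ for every unit vector $e$. Hence
\[
\begin{array}{ll}
\Prob\{|e^T\xi|>t\}\le(1-F(t-d)-\tau)_+\le1-F(t),&t\ge d,\\[2pt]
\Prob\{|e^T\xi|\le t\}\ge\tau F(t)/F(d)\ge F(t),&0\le t<d.
\end{array}
\]
By symmetry, $\Prob\{e^T\xi\ge t\}\le P_\gamma(t)$ for all $t\ge0$. \qed

\begin{lemma}\label{lem:prod}
Let $\mu$ be symmetric, $A=\Aff(\mu)>0$, and $B_K=\frac12\int\min\{d\mu_+^{\otimes K},d\mu_-^{\otimes K}\}$. Then $B_K\ge A^{2K}/4$. If $K$ is even, then also $B_K\ge A^K/(7+2K\ln(1/A))$.
\end{lemma}
\noindent\emph{Proof.} The first bound is Le Cam's inequality: by Cauchy--Schwarz, $A^{2K}\le\int\min\cdot\int\max\le4B_K$.

For the second, take $m$ and $p_\pm$ as in Section \ref{pf:dual}. Under the probability measure $A^{-1}\sqrt{p_+p_-}\,dm$, the variable $\ell=\frac12\ln(p_+/p_-)$ is finite and symmetric, and $\bE e^{\pm\ell}\le1/A$. Let $S$, $S'$ be independent, each a sum of $K/2$ independent copies of $\ell$, and put $\Lambda=K\ln(1/A)$. Using $\min\{y,z\}=\sqrt{yz}\,e^{-|\ln(y/z)|/2}$ and the symmetry of $S'$, we get
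\begin{equation}\label{tilt}
B_K=\tfrac12A^K\,\bE e^{-|S-S'|},\qquad\bE e^{|S|}\le2e^{\Lambda/2}.
\end{equation}
Equip the Sobolev space $H^1(\bR)$ with the inner product $\langle v,w\rangle=\frac12\int(vw+v'w')$, and let $k_x(y)=e^{-|x-y|}$. Integration by parts gives $\langle k_x,w\rangle=w(x)$. Thus $\|\bE k_S\|^2=\bE e^{-|S-S'|}$, and by Cauchy--Schwarz
\[
(\bE w(S))^2=\langle\bE k_S,w\rangle^2\le\|w\|^2\,\bE e^{-|S-S'|}.
\]
Take $w(x)=\min\{1,e^{M-|x|}\}$ with $M=\Lambda/2+\ln2$. Then $\|w\|^2=M+1$. Since $\min\{1,1/y\}\ge1-y/4$ for $y>0$, (\ref{tilt}) gives $\bE w(S)\ge1-\frac14e^{-M}\bE e^{|S|}\ge\frac34$. Hence
\[
B_K\ge\frac{9A^K}{32(M+1)}=\frac{9A^K}{16\Lambda+32(1+\ln2)}\ge\frac{A^K}{2\Lambda+7}.\eqno\Box
\]

\paragraph{1$^o$. Upper bound.} Under $H_1$, (\ref{mono}) and (\ref{dual}) bound the conditional expectation of $e^{-\eta_*(r(\omega_k))}$, given $x_k$ and the past, by $\rho$. So these variables are almost surely finite, and their product over $k\le K$ has expectation at most $\rho^K$. By Markov's inequality, the first partial risk of $T^*_K$ is at most $\rho^K$. The second is treated in the same way, because $\cE_-(e^{\eta_*})=\cE_+(e^{-\eta_*})$ by symmetry.

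\paragraph{2$^o$. Lower bounds.} Let $T$ be a test and let $\tau\in(0,1)$. Take independent copies $\zeta_k$ of the vector from Lemma \ref{lem:emb}, and put
\begin{equation}\label{U}
U(r_1,\dots,r_K)=\bE\,T(\bar x+r_1h+\zeta_1,\dots,\bar x+r_Kh+\zeta_K)\in[0,1].
\end{equation}
Use the i.i.d.\ noise which that lemma associates with $\mu=\mu_*$, and the signals $x_*^1$ and $x_*^2$. Replacing $\mu'$ with $\mu$ changes the $K$-fold product by at most $K\tau$ in total variation. So the risk of $T$ is at least
\[
\frac12\int U\,d\mu_+^{\otimes K}+\frac12\int(1-U)\,d\mu_-^{\otimes K}-K\tau\ge B_K-K\tau .
\]
Let $\tau\to0$ and apply Lemma \ref{lem:prod} with $A=\rho$. This proves (\ref{lower}). The statement on exponents follows, since the minimax risk does not increase with $K$. \qed

\subsection{Proof of Proposition \ref{prop:maj}}\label{pf:maj}
By scaling we may assume $\delta=1$. Put $a=F(1)=1-2\varepsilon_\star\in(0,1)$, so that $\rho_\maj=\sqrt{1-a^2}$.

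\paragraph{1$^o$.} By (\ref{sep}), each vote is wrong with probability at most $\varepsilon_\star$. Under $H_2$, with signal $x_*^2$ and the noise given by Lemma \ref{lem:emb} for $\mu(ds)=\gamma(s)ds$, this probability is at least $P_\gamma(1+\tau)-\tau$, which tends to $\varepsilon_\star$ as $\tau\to0$. So the risk of the majority test equals $\Prob\{\mathrm{Bin}(K,\varepsilon_\star)\ge K/2\}$. By Chernoff's theorem \cite{Chernoff}, this is at most $\rho_\maj^K$ and has exponent $\ln(1/\rho_\maj)$.

\paragraph{2$^o$.} Let $\gamma$ be nonincreasing on $\bR_+$. We show that
\begin{equation}\label{Ba}
\rho\ge B(a):=(1-a)\cos\pi a+\pi^{-1}\sin\pi a .
\end{equation}
The function $F$ is concave, $F(0)=0$ and $F(\infty)=1>a$. A supporting line at $t=1$ therefore gives, for some $\lambda\in(0,1]$,
\[
F(t)\le\min\{1,a(1-\lambda+\lambda t)\},\qquad t\ge0.
\]
Let $Z$ have density $a\cos^2(\pi as/2)$ on $|s|\le1/a$. This is the classical minimizer of Fisher information on an interval \cite{Huber74}. For $0\le t\le1/a$ we have $\Prob\{|Z|\le t\}=at+\pi^{-1}\sin\pi at\ge at$. The Hellinger affinity between the laws of $Z+1$ and $Z-1$ is
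\[
\frac a2\int_{|r|\le1/a-1}(\cos\pi ar+\cos\pi a)\,dr=B(a).
\]
Let $G$ be the odd function with $G(s)=(s-1+\lambda)_+/\lambda$ on $[0,1]$ and $G(s+2)=G(s)+2$ on $\bR$. It is $1/\lambda$-Lipschitz and vanishes for $|s|\le1-\lambda$. Thus $|Z|\le1-\lambda+\lambda t$ implies $|G(Z)|\le t$, and
\[
\Prob\{|G(Z)|\le t\}\ge\min\{1,a(1-\lambda+\lambda t)\}\ge F(t).
\]
So the law $\mu$ of $G(Z)$ belongs to $\cM$. The map $r\mapsto G(r+1)-1$ sends $Z\pm1$ to $G(Z)\pm1$, and it cannot decrease the affinity. Hence $\Aff(\mu)\ge B(a)$, which is (\ref{Ba}).

\paragraph{3$^o$.} With $c=\pi^2/2$, inequality (\ref{pi2}) reads $\rho\ge(1-a^2)^c$.

Suppose first that $a\le1/4$. From $B(0)=1$ and $B'(a)=-\pi(1-a)\sin\pi a\ge-2ca(1-a)$, and since $ca\le4/3$, we get
\[
B(a)\ge1-ca^2+\tfrac23ca^3\ge1-ca^2+\tfrac12c^2a^4\ge e^{-ca^2}\ge(1-a^2)^c .
\]
Now suppose that $a\ge1/4$. Taking $\mu(ds)=\gamma(s)ds$ gives
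\[
\rho\ge\int\min\{\gamma(r-1),\gamma(r+1)\}dr=1-a.
\]
The function $(c-1)\ln(1-a)+c\ln(1+a)$ is concave and vanishes at $0$. At $a=1/4$ it equals $\ln\frac43-c\ln\frac{16}{15}<0.29-0.31<0$. It is therefore negative on $[1/4,1)$, which means that $1-a>(1-a^2)^c$ there.

This proves (\ref{pi2}). The sample size bound follows from 1$^o$ and (\ref{Kopt}).

\paragraph{4$^o$.} Suppose that $\gamma$ is supported on $[-N,N]$, where $N\ge2$ is an integer. Every $\mu\in\cM$ is then concentrated on $(-N,N)$. Let $m_1,\dots,m_N$ be the masses of the consecutive half-open intervals of length $2$ which partition $(-N,N]$. By Cauchy--Schwarz,
\[
\Aff(\mu)\le\sum_{i<N}\sqrt{m_im_{i+1}}\le\cos\frac{\pi}{N+1},
\]
because the adjacency matrix of the path with $N$ vertices has largest eigenvalue $2\cos\frac\pi{N+1}$.

For the uniform density on $[-N,N]$ we have $a=1/N$, so
\[
\frac{\ln(1/\rho)}{\ln(1/\rho_\maj)}\ge\frac{\ln\cos(\pi/(N+1))}{\frac12\ln(1-N^{-2})}\longrightarrow\pi^2\qquad(N\to\infty).
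\]
Finally, let $\gamma$ be supported on $[-2,2]$, with mass $a\to0$ on $[-1,1]$. Then $\rho\le1/2$, while $\rho_\maj\to1$. This proves (ii). \qed

\subsection{Proof of Proposition \ref{prop:exact}}\label{pf:exact}
\paragraph{1$^o$. Construction of tests.} Fix $\tau\in(0,1)$. We show by induction on $k$ that for every $u\in[0,1]$ some test based on $r(\omega_1),\dots,r(\omega_k)$ has partial risks in $(\cC_k)$ at most $u+k\tau$ and $b_k(u)+k\tau$. For $k=0$, accept $H_2$ with probability $u$.

For $k\ge1$, take $a$ feasible in (\ref{rec}) with $\cE_-(b_{k-1}\circ a)\le b_k(u)+\tau$. Let $\hat a=\min\{1,\tau\lceil a/\tau\rceil\}$, which takes finitely many values. Having seen $r=r(\omega_1)$, apply to the other $k-1$ observations the test built for the level $\hat a(r)$. Conditionally on $(x_1,\xi_1)$, these observations obey the model $(\cC_{k-1})$. The conditional error probabilities are therefore at most $a(r)+k\tau$ under $H_1$ and $b_{k-1}(a(r))+(k-1)\tau$ under $H_2$. As $a$ is nonincreasing and $b_{k-1}\circ a$ is nondecreasing, (\ref{mono}) completes the induction.

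Apply this at level $u-K\tau$ and let $\tau\to0$. By continuity of $b_K$, the infimum over tests based on the $r(\omega_k)$ is at most $b_K(u)$.

\paragraph{2$^o$. A scalar inequality.} For uniformly continuous $W:\bR^k\to[0,1]$, define $V^0_\pm(W)=W$ when $k=0$, and
\[
V_\pm^k(W)=\cE_\pm\big(r\mapsto V_\pm^{k-1}(W(r,\cdot))\big)\qquad(k\ge1).
\]
These functionals are $1$-Lipschitz for the uniform norm, so the inner functions are uniformly continuous. We claim that
\begin{equation}\label{claim}
b_k(V_+^k(W))\le V_-^k(1-W).
\end{equation}
For $k=0$ this is an equality. For $k\ge1$, put $\phi(r)=V_+^{k-1}(W(r,\cdot))$ and $v(r)=V_-^{k-1}(1-W(r,\cdot))$. By induction, $b_{k-1}\circ\phi\le v$. Apply Lemma \ref{lem:re} to $-\phi$, with $I=[-1,0]$, $f(y)=-y$ and $g(y)=b_{k-1}(-y)$. After a change of sign, we obtain a nonincreasing $a:\bR\to[0,1]$ with
\[
\cE_+(a)\le\cE_+(\phi)=V_+^k(W),\qquad\cE_-(b_{k-1}\circ a)\le\cE_-(v)=V_-^k(1-W).
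\]
By (\ref{rec}), this gives (\ref{claim}).

\paragraph{3$^o$. Arbitrary tests.} Let $T$ have partial risks $u_1\le u$ and $u_2$ in $(\cC_K)$, and define $U$ by (\ref{U}). Since the $\zeta_k$ have a density and translation is continuous in $L^1$, $U$ is uniformly continuous.

Take $x_k\equiv x_*^1$ and $\xi_k=s_kh+\zeta_k$, where the sequence $(s_k)$ is independent of $(\zeta_k)$ and is generated as follows. Given $r_j=\delta+s_j$ for $j<k$, choose $\mu\in\cM$ which attains, within $\tau$, the supremum in
\[
\cE_+\big(r\mapsto V_+^{K-k}(U(r_1,\dots,r_{k-1},r,\cdot))\big),
\]
and draw $s_k$ from the corresponding law $\mu'$ of Lemma \ref{lem:emb}. By uniform continuity, $\mu$ can be taken constant on the cells of a fine cubic partition of $\bR^{k-1}$, so the choice is measurable.

The law of $\xi_k$ given $(s_j,\zeta_j)_{j<k}$ belongs to $\cP_\gamma$. As $\cP_\gamma$ is closed under mixtures, so does its law given $\xi_1,\dots,\xi_{k-1}$. The observations are thus admissible under $H_1$. Each step loses at most $\tau$ in the choice of $\mu$ and at most $\tau$ in passing to $\mu'$. Hence
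\[
u_1\ge\bE\,U(r_1,\dots,r_K)\ge V_+^K(U)-2K\tau .
\]
The same construction with $x_k\equiv x_*^2$ gives $u_2\ge V_-^K(1-U)-2K\tau$. By (\ref{claim}), $b_K(u+2K\tau)\le u_2+2K\tau$ for all small $\tau$. Letting $\tau\to0$, we get $u_2\ge b_K(u)$. \qed

\subsection{Proof of Proposition \ref{prop:student}}\label{pf:student}
\paragraph{1$^o$. The root.} We have $L=\left(\frac{1+z}{1-z}\right)^{(\nu+1)/2}$ with $z=2r\delta/(\nu+\delta^2+r^2)$. So $L$ increases on $[-\bar r,\bar r]$, where $\bar r=\sqrt{\nu+\delta^2}$, and decreases to $1$ on $[\bar r,\infty)$. The function $D(r)=P_\gamma(r-\delta)-L(r)P_\gamma(r+\delta)$ satisfies
\[
D(0)>0,\qquad D(\infty)=0,\qquad D'(r)=-L'(r)P_\gamma(r+\delta).
\]
It therefore has a unique positive root $r_0$, with $r_0<\bar r$, and changes sign there from plus to minus. The derivative of $P_\gamma(r-\delta)/P_\gamma(r+\delta)$ has the sign of $D(r)$. Hence, with $\kappa=L(r_0)>1$,
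\begin{equation}\label{tail}
P_\gamma(r-\delta)\le\kappa P_\gamma(r+\delta)\quad(r\ge0),\qquad\text{with equality at }r=r_0 .
\end{equation}
Let $\eta$ be the potential in the statement.

\paragraph{2$^o$. The worst-case noise.} Define an even function $p$ by $p=\gamma$ on $[-r_0-\delta,r_0+\delta]$ and $p(s)=p(s-2\delta)/\kappa$ for $s>r_0+\delta$. Put $P_p(t)=\int_t^\infty p$. Summing a geometric series and using the equality in (\ref{tail}), we get
\[
P_p(r_0+\delta)=\frac{P_\gamma(r_0-\delta)-P_\gamma(r_0+\delta)}{\kappa-1}=P_\gamma(r_0+\delta).
\]
So $p$ is a probability density, and $P_p=P_\gamma$ on $[-r_0-\delta,r_0+\delta]$. For $t>r_0+\delta$, induction in steps of $2\delta$ and (\ref{tail}) give
\[
P_p(t)=P_p(t-2\delta)/\kappa\le P_\gamma(t-2\delta)/\kappa\le P_\gamma(t).
\]
Thus $p\in\cM$. By construction, $\eta(r)=\frac12\ln[p(r-\delta)/p(r+\delta)]$ for all $r$. Hence $\int e^{-\eta(\delta+s)}p(s)ds=\Aff(p)$, and $\Aff(p)$ equals the right-hand side of (\ref{rhost}).

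\paragraph{3$^o$. Regularity.} We show that $H(s)=e^{-\eta(\delta+s)}+e^{-\eta(\delta-s)}$ is nondecreasing on $\bR_+$, that is, that $\eta$ is $\delta$-regular in the terminology of \cite{GuJN}. For $s\ge r_0-\delta$, the first term is constant and the second is nondecreasing.

Let $0\le s<r_0-\delta$. Then $\delta\pm s\in(-r_0,r_0)$, where $\eta'>0$, and
\[
H'(s)=\eta'(\delta-s)e^{-\eta(\delta-s)}-\eta'(\delta+s)e^{-\eta(\delta+s)}.
\]
It suffices to check that $\eta'(\delta-s)\ge\eta'(\delta+s)$. With $\psi(s)=s/(\nu+s^2)$ we have $\eta'(r)=\frac{\nu+1}2[\psi(r+\delta)-\psi(r-\delta)]$, so the required inequality is
\[
\psi(2\delta+s)\le\psi(2\delta-s)+2\psi(s).
\]
If $s\le2\delta$, it holds because $\psi(s)/s$ decreases, which makes $\psi$ subadditive on $\bR_+$. If $s>2\delta$, note that $s+\delta<\bar r$ gives $s(s+2\delta)<\nu$, so $(s+2\delta)^2<2s(s+2\delta)<2\nu$. The inequality then reads $\psi(s+2\delta)+\psi(s-2\delta)\le2\psi(s)$, and it follows from the concavity of $\psi$ on $[0,\sqrt{3\nu}]$.

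\paragraph{4$^o$. Conclusion.} Under any $\mu\in\cM$, the variable $|s|$ is stochastically smaller than under $\gamma$. By 3$^o$,
\[
\int e^{-\eta}d\mu_+=\frac12\int H(|s|)\,d\mu(s)\le\int_0^\infty H\gamma=\int_0^\infty Hp=\Aff(p).
\]
The middle equality holds because $p=\gamma$ on $[0,r_0+\delta]$, while beyond this interval $H$ is constant and $p$, $\gamma$ have the same mass. Together with (\ref{dual}), this gives $\rho\le\cE_+(e^{-\eta})\le\Aff(p)\le\rho$. \qed

\end{document}
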